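\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}
\def\rr{\mathbb{R}}
\def\eps{\varepsilon}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title{\bf Extinction time and extinction rate for a viscous Hamilton--Jacobi equation with Neumann boundary condition in non-convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $u_t-\Delta u=a|\nabla u|^p$ with homogeneous Neumann condition in a bounded Lipschitz domain, which need not be convex. For $0<p<1$, every bounded solution becomes constant at a finite time $T^*$. The largest value of $T^*$ over data of oscillation $h$ is of order $h^{1-p}$ for small $h$ and equals $\lambda^{-1}\log h+O(1)$ for large $h$, where $\lambda$ is the first positive Neumann eigenvalue. The oscillation of every solution is $O((T^*-t)^{(2-p)/(2-2p)})$ as $t\to T^*$. This exponent is optimal in every domain, and it gives the exact rate for a class of radially monotone solutions. For $1\le p<2$, solutions converge exponentially to a constant.
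\end{abstract}

\section{Introduction and main results}
We are concerned with the problem
\begin{equation}\label{P}
\left\{\begin{array}{ll}
u_t-\Delta u=a|\nabla u|^p&\mbox{in }(0,\infty)\times\Omega,\\
\partial u/\partial\nu=0&\mbox{on }(0,\infty)\times\partial\Omega,\\
u(0,\cdot)=\mu_0&\mbox{in }\Omega,
\end{array}\right.
\end{equation}
where $a\ne0$, $0<p<2$ and $\mu_0\in L^\infty(\Omega)$. Unless otherwise stated, $\Omega\subset\rr^N$ is a bounded connected open set with Lipschitz boundary.

For $p<1$ the gradient term can stop the evolution in finite time. This was shown for the Cauchy problem in \cite{BLS,BLSS} and for the Dirichlet problem in \cite{BDL}. For \eqref{P}, Benachour and Dabuleanu proved the following.

\begin{teo}[\cite{BD}]\label{t.BD}
Let $\Omega$ be convex with $C^3$ boundary, $p>0$ and $\mu_0\in C(\overline\Omega)$. Then \eqref{P} has a unique solution in $C([0,\infty)\times\overline\Omega)\cap C^{1,2}((0,\infty)\times\overline\Omega)$. It is constant after a finite time if $p<1$, and it converges uniformly to a constant if $p\ge1$.
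\end{teo}

Convexity is used there to fix the sign of $\partial_\nu|\nabla u|^2$ in a Bernstein argument. For $p>1$, smooth domains and Lipschitz data, Dom\'{\i}nguez-de-Tena and Souplet \cite{DS} removed this assumption and obtained the optimal rate $e^{-\lambda t}$. Their work does not cover $p\le1$, and we know of no extinction result for \eqref{P} in a non-convex domain.

The behaviour near the extinction time $T^*$ has been studied for nonnegative solutions of the Cauchy problem with $a<0$. Scaling suggests a height $(T^*-t)^\alpha$ and a width $(T^*-t)^{1/2}$, where
$$\alpha=\frac{2-p}{2(1-p)}.$$
Iagar, Lauren\c{c}ot and Stinner \cite{ILS} obtained lower and upper bounds on the height. As pointed out in \cite{IL}, the upper bounds have the form $C(\eps)(T^*-t)^{\alpha-\eps}$, and the case $\eps=0$ was left open. For a class of radially decreasing data, \cite{ILS} places the radius of the support between multiples of $(T^*-t)^{1/(2-p)}$ and $(T^*-t)^{(1-p)/(4-2p)}$.

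Here we prove extinction in every Lipschitz domain, find the order of the maximal extinction time, and prove the upper bound with $\eps=0$ for all solutions. For radially monotone solutions we determine both the height and the width.

\medskip
We use the following notation. $Q_T=(0,T)\times\Omega$. $S(t)$ is the Neumann heat semigroup, $G(t,x,y)$ is its kernel and $\lambda$ is the first positive Neumann eigenvalue of $-\Delta$. The letters $c,C$ denote positive constants depending only on $\Omega,p,a$, unless otherwise stated. A \emph{solution} of \eqref{P} is a function
$$u\in L^\infty(Q_T)\cap L^2(0,T;H^1(\Omega))\cap C([0,T];L^2(\Omega))\quad\mbox{for all }T>0$$
such that $u(0)=\mu_0$ and, for all $\phi\in H^1(\Omega)\cap L^\infty(\Omega)$,
$$\frac d{dt}\int_\Omega u\phi+\int_\Omega\nabla u\cdot\nabla\phi=a\int_\Omega|\nabla u|^p\phi\quad\mbox{in }\mathcal D'(0,\infty).$$
By the energy identity, the solutions of Theorem \ref{t.BD} with $p<2$ are of this kind. We write $M(t)$ and $m(t)$ for the essential supremum and infimum of $u(t)$, and
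$$\omega(t)=\osc u(t)=M(t)-m(t),\qquad T^*=\inf\{t\ge0;\ \omega(t)=0\}.$$

\begin{teo}\label{t.time}
Let $0<p<1$. For every $\mu_0\in L^\infty(\Omega)$, problem \eqref{P} has a unique solution, $T^*$ is finite, and $u$ equals a constant $u_\infty$ for $t\ge T^*$. Moreover, $\mathcal T(h)=\sup\{T^*;\ \osc\mu_0\le h\}$ satisfies
\begin{align}
c\,h^{1-p}\le\mathcal T(h)\le C\,h^{1-p}&\qquad\mbox{for }0<h\le1,\label{small}\\
\big|\mathcal T(h)-\lambda^{-1}\log h\big|\le C&\qquad\mbox{for }h\ge1.\label{large}
\end{align}
\end{teo}

\begin{teo}\label{t.rate}
Let $0<p<1$ and let $\mu_0$ be non-constant. For all $t<T^*$ close enough to $T^*$,
\begin{equation}\label{rate}
c\,(T^*-t)^{1/(1-p)}\le\omega(t)\le C\,(T^*-t)^{\alpha},
\end{equation}
with $c$ and $C$ independent of $\mu_0$. The upper bound also holds for every bounded classical solution of the equation in $\rr^N$ which becomes constant at a time $T^*>0$.
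\end{teo}

\begin{teo}\label{t.radial}
Let $0<p<1$ and $\Omega=\{|x|<R\}$. Let $\mu_0\in C(\overline\Omega)$ be radial and non-constant, with $a\mu_0$ nondecreasing in $|x|$. For $t<T^*$ close enough to $T^*$, the set $\{u(t)\ne u_\infty\}$ is a ball $\{|x|<\varrho(t)\}$, and
\begin{equation}\label{exact}
\omega(t)\asymp(T^*-t)^\alpha,\qquad\varrho(t)\asymp(T^*-t)^{1/2}.
\end{equation}
Here $\asymp$ means that the ratio lies between two positive constants, which may depend on $\mu_0$.
\end{teo}

\begin{cor}\label{c.opt}
Let $0<p<1$. In every bounded Lipschitz domain there are solutions satisfying \eqref{exact}, so the exponent $\alpha$ in \eqref{rate} cannot be increased. For $a<0$, \eqref{exact} also holds for the Cauchy problem in $\rr^N$ whenever $\mu_0\not\equiv0$ is continuous, compactly supported, radial and nonincreasing in $|x|$.
\end{cor}

The same tools treat $1\le p<2$. Compared with \cite{DS}, the new points are the case $p=1$, the Lipschitz boundary and the merely bounded data.

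\begin{teo}\label{t.exp}
Let $1\le p<2$. Problem \eqref{P} has a solution, which is unique if $p=1$. For every solution there is a constant $u_\infty$ such that
$$\|u(t)-u_\infty\|_\infty\le\left\{\begin{array}{ll}C\,\omega(0)\,e^{-ct}&\mbox{if }p=1,\\ C'e^{-\lambda t}&\mbox{if }p>1,\end{array}\right.$$
where $C'$ depends only on $\Omega,p,a$ and $\omega(0)$.
\end{teo}

Some regularity of the boundary is needed for extinction.

\begin{prop}\label{p.rough}
Let $0<p<1$. There are a bounded connected open set $\Omega\subset\rr^2$ and a linear function $\mu_0$ for which $T^*=\infty$.
\end{prop}

\begin{rem}\rm
One would like to have $\omega(t)\asymp(T^*-t)^\alpha$ for \emph{every} non-constant solution. We prove the upper half in full generality, but the lower half only in the situations of Theorem \ref{t.radial} and Corollary \ref{c.opt}. The general case remains open. The lower constant would have to depend on the solution: by \eqref{small}, the exponent $1/(1-p)$ is the best one for a lower bound that holds with the same constant for all solutions and all $t\ge0$ with $0<T^*-t\le1$.
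\end{rem}

In a Lipschitz domain the gradient may be unbounded, so we replace the Bernstein method by two exponential changes of unknown. The first shows that $u$ stays close to the heat flow for short times. The second turns the gradient term into a strong drift, which we exploit with an exponential weight, as in Davies' method \cite{Da}, and a chain argument for the Poincar\'e inequality, as in \cite{HK}. Theorem \ref{t.rate} rests on the classical logarithmic convexity of holomorphic semigroups \cite{Mi}. Theorem \ref{t.radial} uses the auxiliary function method of Friedman and McLeod \cite{FM}, which was applied to extinction in \cite{FH} and to this equation in \cite{ILS}. Our auxiliary function differs from that of \cite{ILS}: it is scale invariant and requires no nondegeneracy of the data.

Section 2 collects the preliminary results. Theorems \ref{t.time}, \ref{t.rate} and \ref{t.radial} are proved in Sections 3, 4 and 5. Section 6 contains the proofs of Theorem \ref{t.exp} and Proposition \ref{p.rough}.

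\section{Preliminary results}
Set $v=-\mathrm{sign}(a)\,u$ and $b=|a|$. Then
\begin{equation}\label{V}
v_t-\Delta v+b|\nabla v|^p=0,
\end{equation}
and from now on $M,m,\omega$ refer to $v$. If $p<1$, we multiply $v$ by $b^{-1/(1-p)}$ and assume $b=1$.

Differential inequalities are understood in the class of functions used to define solutions, with test functions $\phi\ge0$. They therefore include the boundary condition. We use two standard facts. First, if $z_t-\Delta z\le f\in L^1(Q_T)$ and $\Phi\in C^2$ is nondecreasing, then
$$\Phi(z)_t-\Delta\Phi(z)\le\Phi'(z)f-\Phi''(z)|\nabla z|^2.$$
By approximation, $(z-\kappa)_+$ satisfies the original inequality with right-hand side $f\mathbf 1_{\{z>\kappa\}}$. Second, $z_t-\Delta z\le0$ implies $z(t)\le S(t)z(0)$.

Let $d(x,y)$ be the infimum of the lengths of paths joining $x$ and $y$ in $\Omega$. Let $B(x,s)\subset\Omega$ be the corresponding open ball, and let $f_B$ be the mean of $f$ on $B$.

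\begin{lemma}\label{l.known}
There are $\Lambda\ge1$ and $\theta_0\in(0,\pi/2)$, depending only on $\Omega$, with the following properties.
\begin{itemize}
\item[(a)] $|x-y|\le d(x,y)\le\Lambda|x-y|$, and $\Lambda^{-1}\le|B(x,s)|/\min\{s,1\}^N\le\Lambda$ for all $s>0$.
\item[(b)] $\int_{B(x,s)}|f-f_{B(x,s)}|\le\Lambda s\int_{B(x,\Lambda s)}|\nabla f|$ for all $s>0$ and $f\in H^1(\Omega)$.
\item[(c)] For $0<t\le4$,
$$\Lambda^{-1}t^{-N/2}e^{-\Lambda d(x,y)^2/t}\le G(t,x,y)\le\Lambda t^{-N/2}e^{-d(x,y)^2/(\Lambda t)}.$$
\item[(d)] $\|S(\zeta)f\|_\infty\le\Lambda\|f\|_\infty$ for complex $\zeta$ with $0<|\zeta|\le3$ and $|\arg\zeta|\le\theta_0$.
\item[(e)] $\osc S(t)f\le\Lambda e^{-\lambda t}\osc f$ for $t\ge0$, and the Neumann eigenfunctions are bounded.
\end{itemize}
\end{lemma}

These facts are known. Properties (a) and (b) are inherited from convex sets through bi-Lipschitz charts. Property (c) holds in all inner uniform domains \cite{GS}. The upper bound in (c) implies that $S$ is holomorphic on $L^1$ (see \cite{CKO} and \cite[Chapter 7]{O}), and (d) follows by duality. Property (e) follows from (c) and the spectral theorem.

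\begin{lemma}\label{l.HC}
Let $v$ be a supersolution of \eqref{V}. For all $q>0$ and $t>0$,
\begin{equation}\label{HC}
v(t)\ge-\frac1q\log\big(S(t)e^{-qv(0)}\big)-b^{2/(2-p)}q^{-p/(2-p)}\,t.
\end{equation}
In particular $v(t)\ge m(0)$. If $v$ is a solution, then $M$ is nonincreasing, $m$ is nondecreasing, and
\begin{equation}\label{pert}
0\le S(s)v(t)-v(t+s)\le2b\,\omega(t)^p\,s^{1-p/2}\qquad\mbox{for }t\ge0,\ s>0.
\end{equation}
\end{lemma}
\begin{proof}
Let $\kappa=b^{2/(2-p)}q^{-p/(2-p)}$. Distinguishing whether or not $|\xi|^{2-p}\ge b/q$, we get $b|\xi|^p\le q|\xi|^2+\kappa$. Hence $e^{-q(v+\kappa t)}$ is a subsolution of the heat equation, which gives \eqref{HC}. Letting $q\to\infty$ gives $v(t)\ge m(0)$.

A solution is also a subsolution of the heat equation. This gives the monotonicity of $M$ and the first inequality in \eqref{pert}. For the second we may take $t=0$ and $\omega(0)>0$. Hoeffding's lemma for the probability measure $G(s,x,y)\,dy$ states that
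$$\log\big(S(s)e^{-qv(0)}\big)\le-qS(s)v(0)+q^2\omega(0)^2/8.$$
Insert this in \eqref{HC} and choose $q=b\,\omega(0)^{p-2}s^{1-p/2}$.
\end{proof}

\begin{lemma}\label{l.exist}
Problem \eqref{P} has a solution. If $p\le1$, a subsolution and a supersolution of \eqref{V} which are ordered at $t=0$ remain ordered. In particular the solution is then unique.
\end{lemma}
\begin{proof}
Replace $|\xi|^p$ by the bounded Lipschitz function $H_n(\xi)=\min\{|\xi|^p,n|\xi|,n\}$. The contraction principle gives a solution $v_n$ with initial value $v(0)$. It is a subsolution of the heat equation and a supersolution of \eqref{V}, so $m(0)\le v_n\le M(0)$. Testing with $v_n-m(0)$ bounds $\nabla v_n$ in $L^2(Q_T)$, hence $H_n(\nabla v_n)$ in $L^{2/p}(Q_T)$. By the Aubin--Lions lemma on interior subdomains and the uniform bound, a subsequence converges in $L^r(Q_T)$ for all $r<\infty$. Testing the difference of two equations with $v_n-v_k$ gives
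$$\sup_{t\le T}\|(v_n-v_k)(t)\|_2^2+\iint_{Q_T}|\nabla(v_n-v_k)|^2\le C'\|v_n-v_k\|_{L^{2/(2-p)}(Q_T)},$$
with $C'$ independent of $n$ and $k$. Thus the gradients converge strongly, and the limit is a solution.

If $p\le1$, then $|\xi_2|^p-|\xi_1|^p\le|\xi_2-\xi_1|^p$. A supersolution minus a subsolution is therefore a supersolution, and Lemma \ref{l.HC} applies.
\end{proof}

Lemma \ref{l.exist}, inequality \eqref{HC} and the bound $v(t)\le S(t)v(0)$ use no regularity of $\partial\Omega$. They hold in every bounded open set.

Finally, \eqref{pert} gives $v(j+1)=S(1)v(j)-e_j$ with $\|e_j\|_\infty\le2b\,\omega(j)^p$. Iterating and using Lemma \ref{l.known}(e), we obtain, for integers $n\ge1$,
\begin{equation}\label{duh}
\big|\omega(n)-\osc S(n)v(0)\big|\le C\sum_{j=0}^{n-1}e^{-\lambda(n-j)}\omega(j)^p .
\end{equation}

\section{Proof of Theorem \ref{t.time}}
Here $0<p<1$ and $b=1$. Existence and uniqueness were proved in Lemma \ref{l.exist}. The rest of the proof has four steps.

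\medskip
\noindent{\bf First step: a weighted Poincar\'e inequality.}

\begin{lemma}\label{l.hardy}
Let $x_0\in\Omega$, $r>0$ and $\rho=e^{-d(\cdot,x_0)/r}$. If $F\in H^1(\Omega)$ is nonnegative and vanishes on at least half of $B(x_0,r)$, then
$$\int_\Omega F\rho\le Cr\int_\Omega|\nabla F|\rho .$$
\end{lemma}
\begin{proof}
Let $\ell=Lr$, with $L\ge1$ to be chosen. Take a maximal family $x_0,x_1,\dots,x_n$ of points at mutual distances $d\ge\ell$. The balls $B(x_i,\ell)$ cover $\Omega$. Put
$$d_i=d(x_i,x_0),\qquad I_i=\int_{B(x_i,\ell)}F,\qquad J_i=\int_{B(x_i,5\Lambda\ell)}|\nabla F| .$$

Suppose $d_i>4\ell$. Follow a path of length less than $d_i+\ell$ from $x_i$ to $x_0$, stop after length $3\ell$, and choose $x_j$, $j=j(i)$, at distance less than $\ell$ from the point reached. Then $d(x_i,x_j)<4\ell$ and $d_j<d_i-\ell$. The balls $B(x_i,\ell)$ and $B(x_j,\ell)$ lie in $B(x_i,5\ell)$, and all three have comparable measures. Lemma \ref{l.known}(b) on $B(x_i,5\ell)$ gives
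$$I_i\le C_1I_{j(i)}+C\ell J_i,\qquad\mbox{while}\qquad\rho(x_i)\le e^{-L}\rho(x_{j(i)}).$$
By Lemma \ref{l.known}(a), each index equals $j(i)$ for at most $C_2$ values of $i$. The constants $C_1,C_2$ do not depend on $L$, and we fix $L$ so that $C_1C_2e^{-L}\le1/2$.

If $d_i\le4\ell$, then $B(x_0,r)\subset B(x_i,5\ell)$. So $F$ vanishes on a fixed fraction of the latter ball, and Lemma \ref{l.known}(b) gives $I_i\le C\ell J_i$. Summing over all $i$,
$$\sum_i\rho(x_i)I_i\le\frac12\sum_i\rho(x_i)I_i+Cr\sum_i\rho(x_i)J_i .$$
The balls $B(x_i,5\Lambda\ell)$ have bounded overlap, and on each of them $\rho$ is comparable to $\rho(x_i)$. The lemma follows.
\end{proof}

\noindent{\bf Second step: spreading of low values.}

\begin{lemma}\label{l.spread}
There is $C_0=C_0(\Omega)$ with the following property. Let $x_0\in\Omega$, $k\in\rr$ and $0<K\le1$, and let $v$ be a solution with $v(0)\le k+\frac K4d(\cdot,x_0)$. Then
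$$v(t,x)\le k+C_0K^{2-p}\qquad\mbox{whenever}\qquad t\ge C_0\big(K^{1-p}d(x,x_0)+K^{2-2p}\big).$$
\end{lemma}
\begin{proof}
Put $q=K^{p-2}$, $r=2K^{1-p}\le2$ and $E=e^{q(v-k)}$, and let $\rho$ be as in Lemma \ref{l.hardy}. Distinguishing whether or not $|\xi|\le K$, we get $|\xi|^p+q|\xi|^2\ge\frac2r|\xi|$. Therefore
$$E_t-\Delta E\le-qE\big(|\nabla v|^p+q|\nabla v|^2\big)\le-\frac2r|\nabla E| .$$
For every $\kappa\ge0$, the function $F=(E-\kappa)_+$ also satisfies $F_t-\Delta F\le-\frac2r|\nabla F|$. Testing with $\rho$ and using $|\nabla\rho|\le\rho/r$, we find
\begin{equation}\label{wd}
\frac d{dt}\int_\Omega F\rho\le-\frac1r\int_\Omega|\nabla F|\rho .
\end{equation}

Since $qK/4=1/(2r)$, the case $\kappa=0$ yields
$$\int_\Omega E(t)\rho\le\int_\Omega e^{-d(x,x_0)/(2r)}\,dx\le Cr^N\qquad\mbox{for all }t\ge0 .$$
By Chebyshev's inequality there is $\kappa=\kappa(\Omega)$ such that, at every time, $E\le\kappa$ on at least half of $B(x_0,r)$. With this $\kappa$, Lemma \ref{l.hardy} and \eqref{wd} give
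$$\int_\Omega F(t)\rho\le Cr^Ne^{-ct/r^2}.$$

By Lemma \ref{l.known}(c), $G(r^2,x,y)\le Cr^{-N}e^{-d(x,y)/r}\le Cr^{-N}\rho(y)/\rho(x)$. Since $F$ is a subsolution of the heat equation,
$$F(t+r^2,x)\le C\exp\Big(\frac{d(x,x_0)}r-\frac{ct}{r^2}\Big).$$
Thus $E(t+r^2,x)\le\kappa+C$ when $t\ge r\,d(x,x_0)/c$. Taking logarithms proves the lemma.
\end{proof}

\noindent{\bf Third step: reduction of the oscillation.}

\begin{prop}\label{p.osc}
Let $h_*>0$. There are $\sigma\in(0,1/2]$ and $C_*$, depending only on $\Omega,p,h_*$, such that $\omega(0)\le h\le h_*$ implies $\omega(C_*h^{1-p})\le(1-\sigma/2)h$.
\end{prop}
\begin{proof}
In this proof constants may depend on $h_*$. Assume $0\le v(0)\le h$, so that $0\le v\le h$. Put
$$R_0=\eta\,h^{(1-p)/(2-p)},\qquad t_0=R_0^2,\qquad s_0=2\Lambda^2t_0 .$$
We fix $\eta=\eta(\Omega,p,h_*)$ so small that $s_0\le4$ and $2h^pt_0^{1-p/2}=2\eta^{2-p}h\le h/4$.

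Let $g=S(t_0)(h-v(0))$. If $g\le h/2$ in $\Omega$, then \eqref{pert} gives $v(t_0)\ge h/4$. Since $t_0\le Ch^{1-p}$, we are done in this case.

Otherwise $g(x_0)>h/2$ for some $x_0$. By Lemma \ref{l.known}(c), $G(s_0,x,y)\ge c\,G(t_0,x_0,y)$ for $x\in B(x_0,R_0)$ and $y\in\Omega$. As $v(s_0)\le S(s_0)v(0)$, we have, for any $\sigma\le c/2$,
$$v(s_0)\le k_0:=(1-\sigma)h\qquad\mbox{in }B(x_0,R_0).$$
For $j\ge0$ define
$$R_j=2^jR_0,\qquad K_j=\frac{4\sigma h}{R_j},\qquad k_{j+1}=k_j+C_0K_j^{2-p},$$
$$s_{j+1}=s_j+C_0\big(2R_jK_j^{1-p}+K_j^{2-2p}\big).$$
We have $K_0=(4\sigma/\eta)h^{1/(2-p)}$ and $2-p>1$. Hence $\sigma$ can be fixed, independently of $h\le h_*$, so that $K_0\le1$ and
$$C_0\sum_{j\ge0}K_j^{2-p}\le2C_0(4\sigma/\eta)^{2-p}h\le\sigma h/2 .$$

Suppose that $v(s_j)\le k_j$ in $B(x_0,R_j)$. Outside this ball, $v\le h\le k_j+\sigma h$. So $v(s_j)\le k_j+\frac{K_j}4d(\cdot,x_0)$ in all of $\Omega$, and Lemma \ref{l.spread} gives $v(s_{j+1})\le k_{j+1}$ in $B(x_0,R_{j+1})$.

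Let $n$ be the first index such that $R_n>\sup_{x,y}d(x,y)$. By induction, $v(s_n)\le k_n\le(1-\sigma/2)h$ in $\Omega$. Finally,
$$s_n\le Ch^{1-p}\sum_{j<n}R_j^p+Ch^{2(1-p)/(2-p)}\le Ch^{1-p}.\qedhere$$
\end{proof}

Apply Proposition \ref{p.osc} successively with $h,(1-\sigma/2)h,(1-\sigma/2)^2h,\dots$ The waiting times form a convergent geometric series, so
\begin{equation}\label{up}
\mathcal T(h)\le C(h_*)\,h^{1-p}\qquad\mbox{for }0<h\le h_* .
\end{equation}
As $h_*$ is arbitrary, $T^*$ is always finite. By continuity in $L^2$ and Lemma \ref{l.HC}, $v$ equals a fixed constant for $t\ge T^*$.

\medskip
\noindent{\bf Fourth step: sharp bounds for $\mathcal T$.}

Take $\phi\in C_c^\infty(\Omega)$ with $\min\phi=0$ and $\max\phi=1$, and let $v(0)=h\phi$ with $h\le h_*$. For $C=C(h_*)$ large, $h\phi+Ch^pt$ is a supersolution and $h\phi-Ch^pt$ is a subsolution. Thus $\omega(t)\ge h-2Ch^pt$. Together with \eqref{up}, this proves \eqref{small}.

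Now let $\omega(0)\le h$ with $h\ge1$, and put $X_n=he^{-\lambda n}$. Since $p<1$,
$$\sum_{j<n}e^{-\lambda(n-j)}(X_j+1)^p\le C(X_n^p+1).$$
If $\omega(j)\le L(X_j+1)$ for all $j<n$, then \eqref{duh} gives
$$\omega(n)\le\Lambda X_n+CL^p(X_n^p+1)\le L(X_n+1),$$
provided $L=L(\Omega,p)\ge1$ is large. So this bound holds for all $n$. For $n=\lceil\lambda^{-1}\log h\rceil$ it gives $\omega(n)\le2L$, and \eqref{up} yields $T^*\le\lambda^{-1}\log h+C$.

Conversely, let $v(0)$ be an eigenfunction for $\lambda$ with oscillation $h$. Then \eqref{duh} and the preceding bound give $\omega(n)\ge X_n-C(X_n^p+1)$. This is positive as long as $X_n$ exceeds a constant. Hence $T^*\ge\lambda^{-1}\log h-C$, and \eqref{large} follows.

The normalisation $b=1$ multiplies $h$ by a fixed factor, which changes only the constants. \qed

\section{Proof of Theorem \ref{t.rate}}
Since $T^*-t\le\mathcal T(\omega(t))$, the lower bound follows from \eqref{small}. For the upper bound we need the following form of logarithmic convexity (compare \cite{Mi}).

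\begin{lemma}\label{l.log}
There is $\vartheta\in(0,1)$ such that, for $f\in L^\infty(\Omega)$ and $0<\tau\le1$,
$$\|S(\tau)f\|_\infty\le\Lambda\,\|f\|_\infty^{1-\vartheta}\,\|S(2\tau)f\|_\infty^{\vartheta}.$$
\end{lemma}
\begin{proof}
Let $g\in L^2(\Omega)$ with $\|g\|_1\le1$. The function $\zeta\mapsto\int_\Omega g\,S(\zeta\tau)f$ is holomorphic for $\mathrm{Re}\,\zeta>0$. By Lemma \ref{l.known}(d), its modulus is at most $\Lambda\|f\|_\infty$ in the slit sector
$$U=\{0<|\zeta|<3,\ |\arg\zeta|<\theta_0\}\setminus[2,3].$$
On the slit $[2,3]$ it is at most $\|S(2\tau)f\|_\infty$, because $S$ is a contraction for real times. Apply the two-constants theorem at $\zeta=1$, with $\vartheta$ the harmonic measure of the slit in $U$, and take the supremum over $g$.
\end{proof}

Subtracting a constant, assume $v(T^*)=0$. Then $m\le0\le M$, so $\|v(t)\|_\infty\le\omega(t)$. Set
$$H(\tau)=\tau^{-\alpha}\omega(T^*-\tau),\qquad\tau_0=\min\{1,T^*/2\}.$$
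Fix $\tau\in(0,\tau_0]$ and put $f=v(T^*-2\tau)$, so that $\|f\|_\infty\le C\tau^\alpha H(2\tau)$. We apply \eqref{pert} with $s=2\tau$ and with $s=\tau$. Because $\alpha p+1-p/2=\alpha$, this gives
$$\|S(2\tau)f\|_\infty+\|S(\tau)f-v(T^*-\tau)\|_\infty\le C\tau^\alpha H(2\tau)^p .$$
Lemma \ref{l.log} now yields
$$H(\tau)\le C\big(H(2\tau)^{1-\vartheta(1-p)}+H(2\tau)^p\big)\le\tfrac12H(2\tau)+C_1,$$
since both exponents are less than $1$. The function $H$ is bounded on $[\tau_0,2\tau_0]$. Iterating, we get $\limsup_{\tau\to0}H(\tau)\le2C_1$, and $C_1$ does not depend on the solution. This proves \eqref{rate}.

Only Lemma \ref{l.HC} and Lemma \ref{l.known}(d) were used for the upper bound. Both hold in $\rr^N$ for bounded classical solutions, the first by the maximum principle for bounded subsolutions of the heat equation and the second by the explicit Gauss kernel. \qed

\section{Proof of Theorem \ref{t.radial}}
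Here $b=1$ and $v(0)$ is nonincreasing in $r=|x|$. Put
$$\beta=\frac1{1-p},\qquad\gamma=\beta+1=2\alpha .$$
By uniqueness $v$ is radial and coincides with the classical solution of Theorem \ref{t.BD}. The functions $w=-v_r$ and $w_r$ are continuous for $t>0$, and $w=0$ for $r\in\{0,R\}$. Near points where $w\ne0$, $v$ is smooth and
\begin{equation}\label{W}
w_t=w_{rr}+\frac{N-1}rw_r-\frac{N-1}{r^2}w+(|w|^p)_r .
\end{equation}

\noindent{\bf First step: strict monotonicity.}

We first check that $w\ge0$. By uniform approximation and comparison, we may assume for this purpose that $v(0)$ is smooth and constant near $r=0$ and $r=R$. Then $w$ is continuous up to $t=0$ \cite[Section 3]{BD}. Let $\delta>0$. At a negative minimum of $w+\delta t$ on $[0,T]\times[0,R]$ we would have $w_t\le-\delta$, whereas \eqref{W} gives $w_t\ge0$. Hence $w\ge0$, and $m(t)=v(t,R)$.

Next we claim that
\begin{equation}\label{pos}
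w(t_1,r_1)>0\qquad\mbox{if }t_1>0,\ r_1>0\mbox{ and }v(t_1,r_1)>m(t_1).
\end{equation}
There are $r_2\in(r_1,R)$ and $s\in(0,t_1)$ such that $w(\cdot,r_2)>0$ on $[t_1-s,t_1]$. On the rectangle $[t_1-s,t_1]\times[r_1/2,r_2]$ consider
$$\underline w=\kappa\big(r-r_2+\sigma(t-t_1+s)\big)\le\kappa R,\qquad\sigma=(r_2-r_1/2)/s .$$
For small $\kappa>0$ we have $\underline w\le w$ on the parabolic boundary. Suppose that $\underline w-w$ has a positive maximum. At that point $w_r=\kappa\ne0$, which forces $w>0$ because $w\ge0$. Also $w<\kappa R$, $w_{rr}\ge0$ and $w_t\le\kappa\sigma$. Then \eqref{W} gives
$$\sigma\ge p(\kappa R)^{p-1}-4(N-1)R/r_1^2,$$
which is false for small $\kappa$. Thus $w(t_1,r_1)\ge\kappa r_1/2$, proving \eqref{pos}.

\medskip
\noindent{\bf Second step: a lower bound for the gradient.}

\begin{prop}\label{p.J}
There is $\eps_0=\eps_0(N,p)>0$ such that, for $t>0$ and $r>0$ with $v(t,r)>m(t)$,
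\begin{equation}\label{J}
w\ge\min\Big\{\eps_0,\Big(\frac{pt}{4R^2}\Big)^{\beta}\Big\}\Big(\frac1r+\frac1{(v-m(t))^{1/\gamma}}\Big)^{-\beta}.
\end{equation}
\end{prop}
\begin{proof}
Fix $0<t_0<t_1$ and $\delta,\kappa>0$. For $y,z>0$ define
$$\Psi(t,y,z)=\eps(t)Y^\beta,\qquad Y=\Big(\frac1y+\frac1{z^{1/\gamma}}\Big)^{-1},$$
$$\eps(t)=\min\Big\{\eps_0,\Big(\kappa+\frac{p(t-t_0)}{4R^2}\Big)^{\beta}\Big\},$$
and extend $\Psi$ continuously by $0$ where $yz=0$. We evaluate $\Psi$ at $y=r-\delta$ and $z=v-m(t)-\delta$, on the compact set
$$\mathcal K=\{(t,r);\ t_0\le t\le t_1,\ y\ge0,\ z\ge0\}.$$
By \eqref{pos}, $w>0$ on $\mathcal K$. So $J=w-\Psi$ is positive where $yz=0$, and also at $t=t_0$ if $\kappa$ is small. We show that $J>0$ on $\mathcal K$.

If not, consider a zero of $J$ with the smallest time $t>t_0$. There $y,z>0$, $r<R$, $J_r=0$ and $J_{rr}\ge0$, and the left time derivative of $J$ is nonpositive. Since $w=\Psi$, $\Psi_z\ge0$ and $m'\ge0$, this means
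$$w_r=\Psi_y-\Psi\Psi_z,\qquad w_t\le\Psi_t+\Psi_zv_t,$$
$$w_{rr}\ge\Psi_{yy}-2\Psi\Psi_{yz}+\Psi^2\Psi_{zz}+\Psi_zv_{rr}.$$
Insert these relations in \eqref{W} and use $v_t=v_{rr}-\frac{N-1}rw-w^p$. The terms $\Psi_zv_{rr}$ and $\frac{N-1}r\Psi\Psi_z$ cancel. Dropping $\frac{N-1}r\Psi_y\ge0$, we obtain
\begin{equation}\label{touch}
\Psi_t\ge p\Psi^{p-1}\Psi_y+(1-p)\Psi^p\Psi_z+\Psi_{yy}-2\Psi\Psi_{yz}+\Psi^2\Psi_{zz}-\frac{N-1}{r^2}\Psi .
\end{equation}

We have
$$\Psi_y=\beta\frac{\Psi Y}{y^2},\qquad\Psi_z=\frac\beta\gamma\frac{\Psi Y}{z^{1+1/\gamma}},\qquad\Psi^{p-1}=\frac{\eps^{p-1}}Y,\qquad\Psi\le\eps z^{1-1/\gamma}.$$
Consequently
$$p\Psi^{p-1}\Psi_y=p\beta\eps^{p-1}\frac\Psi{y^2},\qquad(1-p)\Psi^p\Psi_z=\frac{\eps^{p-1}}\gamma\frac{\Psi^2}{z^{1+1/\gamma}}\ge\frac{\eps^{p-2}}\gamma\frac{\Psi^3}{z^2}.$$
Applying $y\partial_y$ and $z\partial_z$ repeatedly to $\Psi$ only multiplies it by polynomials in $Y/y\in(0,1)$. Hence $y^2|\Psi_{yy}|+yz|\Psi_{yz}|+z^2|\Psi_{zz}|\le C(p)\Psi$. As $y\le r$, the last four terms of \eqref{touch} add up to at least $-C_1(\Psi/y^2+\Psi^3/z^2)$, with $C_1=C_1(N,p)$.

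Choose $\eps_0$ so that $p\beta\eps_0^{p-1}\ge2C_1$ and $\eps_0^{p-2}\ge\gamma C_1$. Then \eqref{touch} implies $\eps'\ge p\beta\eps^p/(2R^2)$. But the left derivative of $\eps$ is at most $p\beta\eps^p/(4R^2)$, a contradiction. So $J>0$ on $\mathcal K$. Letting $\kappa$, then $\delta$, then $t_0$ tend to $0$ gives \eqref{J}.
\end{proof}

\noindent{\bf Third step: a barrier.}

The set $\{v(t)>m(t)\}$ is a ball; call its radius $\varrho(t)$. Let $0\le t<T^*$ and suppose that
$$R_1:=\varrho(t)+\gamma\,\omega(t)^{1/\gamma}<R .$$
Put $\xi=(R_1-|x|-s/R_1)_+$ and $V=\gamma^{-\gamma}\xi^\gamma$ for $s\ge0$. Since $\xi\le R_1$ and $(\gamma-1)p=\gamma-2>0$, we have, in the weak sense,
$$V_s\ge-\gamma^{1-\gamma}\xi^{\gamma-2},\qquad\Delta V\le(\gamma-1)\gamma^{1-\gamma}\xi^{\gamma-2},\qquad|\nabla V|^p=\gamma^{2-\gamma}\xi^{\gamma-2}.$$
So $V$ is a supersolution which vanishes near $\partial\Omega$. Moreover $V(0,x)\ge\omega(t)$ for $|x|\le\varrho(t)$. By comparison,
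\begin{equation}\label{bar}
m(t)\le v(t+s,x)\le m(t)+\gamma^{-\gamma}\big(R_1-|x|-s/R_1\big)_+^\gamma .
\end{equation}
In particular $T^*-t\le R_1^2$, and $m(t)$ is the final constant value of $v$.

\medskip
\noindent{\bf Fourth step: conclusion.}

From now on constants may depend on the solution. Let $T^*/2\le t<T^*$ and $\varphi=(v-m(t))^{1/\gamma}\le\omega(t)^{1/\gamma}$. For $\omega(t)^{1/\gamma}\le r<\varrho(t)$ we have $\varphi\le r$, and \eqref{J} gives
$$-\gamma\varphi^\beta\varphi_r=w\ge c\,\varphi^\beta .$$
Thus $\varphi_r\le-c$ on this interval, and
\begin{equation}\label{rad}
\varrho(t)\le C\,\omega(t)^{1/\gamma}.
\end{equation}
Since $\omega(t)\to0$, the third step applies for $t$ near $T^*$. It shows that $\{u(t)\ne u_\infty\}=\{|x|<\varrho(t)\}$ and that $T^*-t\le C\omega(t)^{1/\alpha}$. With Theorem \ref{t.rate} we get $\omega(t)\asymp(T^*-t)^\alpha$. Then \eqref{rad} gives $\varrho(t)\le C(T^*-t)^{1/2}$.

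For the reverse inequality put $\tau=T^*-t$. By Lemma \ref{l.known}(c),
$$c\,\tau^\alpha\le\omega(t+\tau/2)\le\|S(\tau/2)(v(t)-m(t))\|_\infty\le C\tau^\alpha\varrho(t)^N\tau^{-N/2}.$$
Hence $\varrho(t)\ge c\,\tau^{1/2}$. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{c.opt}.}
Let $v_0\ge0$ be nonzero, continuous, radial and nonincreasing, with support in $\{|x|\le\varrho_0\}$. Take $R>\varrho_0+\gamma\|v_0\|_\infty^{1/\gamma}$. By \eqref{bar} with $t=0$, the solution in $\{|x|<R\}$ vanishes near $|x|=R$ at all times. Its extension by zero is therefore the bounded solution of the Cauchy problem, which is unique \cite{GGK}. It also solves \eqref{V} with the Neumann condition in any domain containing $\{|x|\le R\}$. After a translation, every domain contains such a ball if $\varrho_0$ and $\|v_0\|_\infty$ are small. \qed

\section{Proofs of Theorem \ref{t.exp} and Proposition \ref{p.rough}}
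\noindent{\bf Proof of Theorem \ref{t.exp}.}
Existence, and uniqueness for $p=1$, are in Lemma \ref{l.exist}. Let $n$ be an integer with $\omega(n)>0$. The function $z=(v(n+\cdot)-m(n))/\omega(n)$ takes values in $[0,1]$. It solves \eqref{V} with a coefficient at most $b_0=b\,\omega(0)^{p-1}$. Fix $q$ such that
$$q^{-1}\log2+b_0^{2/(2-p)}q^{-p/(2-p)}\le1/2,$$
and put $I=\int_\Omega(1-z(0))$. By convexity, $e^{-qz}\le e^{-q}+1-z$.

If $\Lambda I\le e^{-q}$, then $S(1)e^{-qz(0)}\le2e^{-q}$ by Lemma \ref{l.known}(c), and \eqref{HC} gives $z(1)\ge1/2$. Otherwise the lower bound in Lemma \ref{l.known}(c) gives
$$z(1)\le1-S(1)(1-z(0))\le1-c\,e^{-q}.$$
In both cases $\omega(n+1)\le\theta\,\omega(n)$, where $\theta<1$ depends only on $\Omega$, $p$ and $b_0$. Thus $M$ and $m$ have a common limit $v_\infty$, and $\|v(t)-v_\infty\|_\infty\le\omega(t)$. For $p=1$ we have $b_0=b$, and the proof is complete.

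For $p>1$, \eqref{duh} shows that $y_n=e^{\lambda n}\omega(n)$ satisfies
$$y_n\le\Lambda\,\omega(0)+C\sum_{j<n}\omega(j)^{p-1}y_j .$$
Since $\omega(j)\le\theta^j\omega(0)$, the series $\sum\omega(j)^{p-1}$ converges. The discrete Gronwall lemma then bounds $y_n$ in terms of $\Omega,p,a$ and $\omega(0)$. \qed

\medskip
\noindent{\bf Proof of Proposition \ref{p.rough}.}
We take $b=1$ and use a chain of rooms and corridors. For $n\ge1$ let
$$A_n=(2^{-n},\tfrac32\,2^{-n})\times(0,2^{-n}),\qquad P_n=[\tfrac34\,2^{-n},2^{-n}]\times(0,\delta_n),$$
with $0<\delta_n<2^{-n-1}$. Let $\Omega=\bigcup_n(A_n\cup P_n)$ and $v(0,x)=x_1\in(0,1)$. Choose $q_n$ so large that
$$e^{-q_n}+q_n^{-1}\log2+n\,q_n^{-p/(2-p)}\le2^{-n-1}.$$

For $n\ge2$, let $\chi_n\in H^1(\Omega)$ equal $1$ on $A_n$, be affine in $x_1$ on the two adjacent corridors, and vanish elsewhere. Then
$$\|\chi_n-\mathbf 1_{A_n}\|_2+\|\nabla\chi_n\|_2\le C(n)(\delta_{n-1}+\delta_n)^{1/2},$$
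and $\|S(t)\chi_n-\chi_n\|_2\le\sqrt t\,\|\nabla\chi_n\|_2$ by the spectral theorem. We can therefore choose the widths $\delta_n$ so small that, for all $n\ge2$ and $t\le n$, the inequality $1-S(t)\mathbf 1_{A_n}\le e^{-q_n}$ holds on a subset of $A_n$ of positive measure. On that subset,
$$v(t)\le S(t)v(0)\le\tfrac32\,2^{-n}+e^{-q_n}\le2^{-n+1},\qquad S(t)e^{-q_nv(0)}\le2e^{-q_n2^{-n}} .$$
By \eqref{HC}, the second inequality gives $v(t)\ge2^{-n-1}$ there. For any fixed $t$ this holds for all large $n$, so $v(t)$ is not constant. \qed

\end{document}
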